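\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremHKS}{The Hardin--Kendall--Saff theorem}
\newtheorem*{conjectureP}{The polarization conjecture for positive powers}
\theoremstyle{remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Polarization on the circle]{The polarization problem on the circle for all powers of the distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $p>0$ and every $N$, the maximum over the unit circle of the sum of the $p$-th powers of the distances to $N$ points of the circle is smallest when the points are equispaced, and we find all cases of equality. This completes the solution of the Riesz polarization problem on the circle. The main tool is an inequality for Fej\'er kernels which involves the Herglotz transform of a measure and its reciprocal. We also show that for $N\ge5$ equispaced points are not universally optimal for polarization.
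\end{abstract}

\maketitle

\section{Introduction}

Where should one place $N$ equal sources on the unit circle $\mathbb T$ so that the worst served point of the circle is served as well as possible? If a source at $w$ contributes $k(z,w)$ at $z$, then one has to maximize
$$
\min_{z\in\mathbb T}\sum_{1\le j\le N}k(z,z_j)
$$
over $z_1,\dots,z_N\in\mathbb T$. This is the {\it polarization problem}; see \cite[Chapter~14]{BHS}. The basic examples are the Riesz kernels: $k_s(z,w)=|z-w|^{-s}$ for $s>0$, $k_0(z,w)=-\log|z-w|$, and $k_s(z,w)=-|z-w|^{-s}$ for $s<0$. For $s=-p<0$ the problem is to minimize
$$
M_p(z_1,\dots,z_N)=\max_{z\in\mathbb T}\sum_{1\le j\le N}|z-z_j|^p.
$$

In 1975 K.~B.~Stolarsky \cite{St} computed $M_p$, $0<p<2$, for equispaced points and proved that they are optimal when $N=3$. N.~Nikolov and R.~Rafailov \cite{NR} extended his results to the other exponents. For arbitrary $N$, the optimality of equispaced points was established by G.~Ambrus, K.~Ball, and T.~Erd\'elyi \cite{ABE} for $s=2$, and by Erd\'elyi and E.~B.~Saff \cite{ES} for $s=4$. Then D.~P.~Hardin, A.~P.~Kendall, and Saff \cite{HKS} obtained the following general result (see also \cite{FNR}).

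\begin{theoremHKS}
If the kernel is a non-increasing convex function of the arc distance, defined at zero by its (possibly infinite) limit, then equispaced points solve the polarization problem for every $N$.
\end{theoremHKS}

This covers exactly the exponents $s\ge-1$. Ambrus and S.~Nietert \cite{AN} studied $M_p$ in the equivalent form $\max_{|v|=1}\sum_j|\langle v,u_j\rangle|^p$, where $u_j$ are unit vectors in the plane. They treated $0<p\le1$ and $p=2,4,\dots,2N-2$, and left the other exponents open. The expected answer is as follows.

\begin{conjectureP}
For every $p>0$ and every $N$, equispaced points minimize $M_p$.
\end{conjectureP}

The case $1<p<2$ was raised again by D.~Bilyk, M.~Mastrianni, R.~W.~Matzke, and S.~Steinerberger \cite{BMMS}, who showed that equispaced points have the optimal asymptotic behavior as $N\to\infty$. For another non-convex kernel, the periodized Gaussian, M.~Faulhuber and Steinerberger \cite{FS} proved optimality for large $N$.

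The same loss of convexity occurs in the work of E.~Abakumov, A.~Borichev, and K.~Fedorovskiy \cite{ABF} on Chui's conjecture in Bergman spaces. (For the original conjecture, see the recent paper \cite{Bez}.) They express the norm of a simplest fraction $\sum_j(z-z_j)^{-1}$ through the kernel
\begin{equation}\label{abf}
\varphi_{(g)}(\theta)=\sum_{k\ge1}\cos (k\theta)\int_0^1r^{k-1}g(1-r)\,dr.
\end{equation}
For concave non-decreasing $g$ they show that this kernel is convex, and hence that equispaced poles are optimal. To do so, they view $\varphi_{(g)}$ as a radial average of Cauchy kernels, and they expand a series with convex coefficients into Fej\'er kernels. For $g(t)=t^\alpha$ the kernel is convex only if $\alpha\le1$.

In this paper we use these two devices of \cite{ABF} to prove the polarization conjecture. The coefficients remain convex, from some index on, after the kernel has ceased to be so. A new inequality for Fej\'er kernels allows us to exploit this.

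We identify $\mathbb T$ with $\mathbb R/2\pi\mathbb Z$, assume that $N\ge2$, and write
$$
u(\theta)=|1-e^{i\theta}|^2,\qquad
P_r(\theta)=\sum_{k\in\mathbb Z}r^{|k|}e^{ik\theta}=\frac{1-r^2}{(1-r)^2+ru(\theta)},
$$
$$
\Phi_n(\theta)=\sum_{|k|<n}(n-|k|)e^{ik\theta}=\frac{u(n\theta)}{u(\theta)},\qquad
\langle K;\sigma,\nu\rangle=\iint K(x-y)\,d\sigma(x)\,d\nu(y).
$$

\section{Main results}

Our principal result is the following. The points $z_j$ need not be distinct.

\begin{theorem}\label{main}
Let $p>0$ and $\omega=e^{2\pi i/N}$. For all $z_1,\dots,z_N\in\mathbb T$ we have
$$
M_p(z_1,\dots,z_N)\ge M_p(\omega,\omega^2,\dots,\omega^N).
$$
If $p\notin\{2,4,\dots,2N-2\}$, then equality holds if and only if the points are equispaced. If $p\in\{2,4,\dots,2N-2\}$, then it holds if and only if $\sum_jz_j^k=0$ for $1\le k\le p/2$.
\end{theorem}

Together with the Hardin--Kendall--Saff theorem, this gives

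\begin{corollary}
For every real $s$ and every $N$, equispaced points solve the polarization problem on the circle for the Riesz kernel $k_s$.
\end{corollary}

For $p<2$ we obtain more. Let $\mathcal M_N$ be the set of probability measures on $\mathbb T$ supported by at most $N$ points, and let $\sigma_N$ be the uniform measure on the $N$-th roots of unity. Given $\sigma\in\mathcal M_N$, set
$$
F_\sigma(z)=\int\frac{e^{ix}+z}{e^{ix}-z}\,d\sigma(x).
$$
For equal masses at the points $z_j$ this is essentially a simplest fraction: $F_\sigma(z)=1-\frac{2z}N\sum_j(z-z_j)^{-1}$. There is a measure $\sigma^\sharp\in\mathcal M_N$ such that
$$
F_{\sigma^\sharp}=1/F_\sigma;
$$
see Lemma~\ref{dual}. The measures $\sigma$ and $\sigma^\sharp$ are two opposite Clark measures \cite{Cl} of a finite Blaschke product. It turns out that $\sigma^\sharp$ finds the badly served points for all Poisson kernels at once.

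\begin{theorem}\label{poisson}
For every $\sigma\in\mathcal M_N$ and every $r\in(0,1)$ we have
$$
\langle P_r;\sigma,\sigma^\sharp\rangle\le\frac{1-r^N}{1+r^N}=\min_{\mathbb T}P_r*\sigma_N.
$$
Equality holds only if $\sigma$ is a rotation of $\sigma_N$.
\end{theorem}

\begin{corollary}\label{mix}
Let $\rho\ne0$ be a positive measure on $(0,1)$ such that $\int r(1-r)^{-1}d\rho(r)<\infty$, and let $\varphi=\int(P_r-1)\,d\rho(r)$. Then
$$
\min_{\mathbb T}\varphi*\sigma\le\min_{\mathbb T}\varphi*\sigma_N,\qquad\sigma\in\mathcal M_N,
$$
with equality only for the rotations of $\sigma_N$.
\end{corollary}

The corollary applies to the kernels \eqref{abf} for all positive $g$ with $\int_0^1g(t)t^{-1}dt<\infty$. Up to an additive constant, it also applies to the Riesz kernels with $-2<s<0$. In these cases nothing is gained by giving the sources different strengths.

H.~Cohn and A.~Kumar \cite{CK} proved that equispaced points minimize the energy for every completely monotone function of the squared distance. One might hope for a similar principle for polarization, but there is none.

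\begin{theorem}\label{counter}
For every $N\ge5$ there exist $A,\alpha,b>0$ such that equispaced points do not solve the polarization problem for the kernel
$e^{-A|z-w|^2}+be^{-\alpha|z-w|^2}$.
\end{theorem}

We do not know the answers to the following questions.

\begin{question}
Does the inequality of Theorem~\ref{main} extend to all measures in $\mathcal M_N$ when $p>2$?
\end{question}

\begin{question}
Does the square solve the polarization problem with $N=4$ for every completely monotone function of the squared distance?
\end{question}

The paper is arranged as follows. Section~\ref{aux} contains the lemmas, the central one being Lemma~\ref{fejer}. Theorems~\ref{poisson} and \ref{counter} are proved in Section~\ref{S4}, and Theorem~\ref{main} in Section~\ref{S5}. We bound kernels from below by means of Hermite interpolation, as in the linear programming method of \cite{CK}; for $p>2N-2$ that method alone suffices. For $2<p<2N-2$ some of the first Fourier coefficients of the kernel have the wrong sign. As in \cite{FS}, we use the fact that the first moments of any competitor have to be very small.

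\section{Auxiliary lemmas}\label{aux}

Given $\sigma\in\mathcal M_N$, we put $a_k=\int e^{-ikx}d\sigma(x)$ and $a(z)=\sum_{k\ge1}a_kz^k$. Thus $F_\sigma=1+2a$. We also put
$$
B=\frac{F_\sigma-1}{F_\sigma+1}=\frac a{1+a}=\sum_{k\ge1}\beta_kz^k.
$$
The first lemma is classical.

\begin{lemma}\label{dual}
Let $\sigma$ have exactly $N'$ atoms. Then $1/F_\sigma=F_{\sigma^\sharp}$ for a probability measure $\sigma^\sharp$ with $N'$ atoms which interlace with those of $\sigma$. Furthermore, $\langle4/u;\sigma,\sigma^\sharp\rangle=N'$.
\end{lemma}

\begin{proof}
The rational function $F=F_\sigma$ has degree $N'$, and $F(e^{iy})=i\int\cot\frac{y-x}2\,d\sigma(x)$. Hence, $F$ has one simple zero $\zeta_k=e^{iy_k}$ between any two consecutive atoms, and no other zeros. Differentiation gives
$$
\frac1{\nu_k}:=-2\zeta_kF'(\zeta_k)=\int\frac{4\,d\sigma(x)}{u(y_k-x)}>0.
$$
The function $1/F(z)-\sum_k\nu_k(\zeta_k+z)/(\zeta_k-z)$ has no poles, so it is constant. Its values at $0$ and $\infty$ are opposite, so it vanishes, and $\sum_k\nu_k=1$. The measure $\sigma^\sharp$ with masses $\nu_k$ at $y_k$ has all the required properties.
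\end{proof}

Clearly, $\langle\Phi_n;\sigma,\sigma\rangle\ge n$. For the pair $\sigma,\sigma^\sharp$ this inequality is reversed.

\begin{lemma}\label{fejer}
For every $\sigma\in\mathcal M_N$ and every $n\ge2$ we have
$$
\langle\Phi_n;\sigma,\sigma^\sharp\rangle\le n-\frac25\sum_{1\le k<n}(n-k)|\beta_k|^2.
$$
\end{lemma}

\begin{proof}
Let $J$ be the $n\times n$ nilpotent lower shift matrix. Set $A=F_\sigma(J)$ and $W=B(J)$, so that $A=(I+W)(I-W)^{-1}$. The matrices $\re A=(A+A^*)/2$ and $\re A^{-1}$ are the Toeplitz moment matrices of $\sigma$ and $\sigma^\sharp$. Therefore,
$$
\langle\Phi_n;\sigma,\sigma^\sharp\rangle=\tr(\re A\cdot\re A^{-1}).
$$
When estimating this trace we may assume that $\re A$ is positive definite: replace $J$ by $rJ$ and let $r\uparrow1$. The trace does not change if we replace $A$ by the congruent matrix
$$
A_0=(I-W^*)A(I-W)=X+iY,\qquad X=I-W^*W,\quad iY=W-W^*.
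$$
Here $0<X\le I$, whence $\|W\|\le1$ and $Y^2\le4I$. Next,
$$
(\re A_0^{-1})^{-1}=A_0^*X^{-1}A_0=X+YX^{-1}Y\ge X+Y^2.
$$
Consequently,
$$
\tr(X\re A_0^{-1})\le\tr\bigl(X(X+Y^2)^{-1}\bigr)
=n-\tr\bigl(Y^2(X+Y^2)^{-1}\bigr)\le n-\tfrac15\tr Y^2.
$$
Since $W$ is strictly triangular, $\tr Y^2=2\sum_{1\le k<n}(n-k)|\beta_k|^2$.
\end{proof}

We will use both inequalities, and we distinguish them by a sign $\varepsilon$:
$$
\nu=\sigma,\ \ \gamma_k=a_k\quad\text{if }\varepsilon=1;\qquad
\nu=\sigma^\sharp,\ \ \gamma_k=\beta_k\quad\text{if }\varepsilon=-1.
$$
Let $b_k=\int e^{-ikx}d\nu(x)$. In both cases,
\begin{equation}\label{D}
\begin{aligned}
D_n:=\varepsilon\bigl(\langle\Phi_n;\sigma,\nu\rangle-n\bigr)
&=2\varepsilon\sum_{1\le k<n}(n-k)\re(a_k\bar b_k)\\
&\ge\frac25\sum_{1\le k<n}(n-k)|\gamma_k|^2.
\end{aligned}
\end{equation}

Set $w(\theta)=2-2\varepsilon\cos N\theta$. Let $H=\sum_{|k|<N}h_ke^{ik\theta}$ be real and even, with $h_k=0$ for $k\ge N$. We put
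$$
\lambda_n=\varepsilon(h_{n-1}-2h_n+h_{n+1}),\qquad2\le n\le N.
$$
In particular, $\lambda_N=\varepsilon h_{N-1}$. Summation by parts gives the Fej\'er expansion
\begin{equation}\label{exp}
\varepsilon h_k=\sum_{k<n\le N}(n-k)\lambda_n\quad(k\ge1),\qquad
H=h_0+\varepsilon\sum_{2\le n\le N}\lambda_n(\Phi_n-n).
\end{equation}

\begin{lemma}\label{minor}
Let $K=H-wQ$, where $Q$ is continuous and $0\le uQ<\lambda_N$. Then for every $\sigma\in\mathcal M_N$ we have
$$
\langle K;\sigma,\nu\rangle\ge h_0+\sum_{2\le n<N}\lambda_nD_n.
$$
Equality holds only if $\sigma$ is a rotation of $\sigma_N$.
\end{lemma}

\begin{proof}
Denote $G=h_0+\varepsilon\sum_{2\le n<N}\lambda_n(\Phi_n-n)$. The right-hand side above is $\langle G;\sigma,\nu\rangle$. For $\theta\ne0$ we have $K\ge H-\lambda_Nw/u$, with equality only at the zeros of $w$.

Let $\varepsilon=1$. Then $w/u=\Phi_N$, so $K\ge G-N\lambda_N$ for $\theta\ne0$, while $K(0)=G(0)+(N^2-N)\lambda_N$. The sum of the squares of the masses of $\sigma$ is at least $1/N$, and the inequality follows. In the case of equality, $\sigma$ has $N$ equal masses and all differences of its atoms are zeros of $w$.

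Let $\varepsilon=-1$. Then $\Phi_N+w/u=4/u$, so $K\ge G+\lambda_N(N-4/u)$, and we apply Lemma~\ref{dual}. In the case of equality, $\sigma$ has $N$ atoms and $e^{iNx}=-e^{iNy}$ for all atoms $x$ of $\sigma$ and $y$ of $\sigma^\sharp$. These atoms are the poles and the zeros of $F_\sigma$. Hence, $F_\sigma(z)=(1+cz^N)/(1-cz^N)$ with $|c|=1$.
\end{proof}

The Poisson kernel has a representation of this type. Set
$$
H_r(\theta)=\sum_{|k|<N}\frac{r^{|k|}-r^{2N-|k|}}{(1-\varepsilon r^N)^2}e^{ik\theta},\qquad
Q_r=\frac{r^NP_r}{(1-\varepsilon r^N)^2}.
$$
We have
$$
(1-\varepsilon r^N)^2H_r=(1-r^2)\Bigl|\sum_{0\le j<N}r^je^{ij\theta}\Bigr|^2=P_r\,|1-r^Ne^{iN\theta}|^2
$$
and $|1-r^Ne^{iN\theta}|^2=(1-\varepsilon r^N)^2+\varepsilon r^Nw$. Also, $uP_r<(1-r^2)/r$. Thus,
\begin{equation}\label{Pr}
\varepsilon P_r=\varepsilon H_r-wQ_r,\qquad
0\le uQ_r<\frac{r^{N-1}-r^{N+1}}{(1-\varepsilon r^N)^2}.
\end{equation}
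The second difference of the sequence $k\mapsto r^k-r^{2N-k}$ at $k=n<N$ is
\begin{equation}\label{conv}
r^{-1}(1-r)^2(r^n-r^{2N-n})>0.
\end{equation}

We now turn to the kernel $u^q=\sum_kc_ke^{ik\theta}$, $q>0$. Its coefficients are given by the classical formula
\begin{equation}\label{ck}
c_k=\frac{(-1)^k\Gamma(2q+1)}{\Gamma(q+k+1)\Gamma(q-k+1)},\qquad
c_{k+1}=\frac{k-q}{k+1+q}\,c_k\quad(k\ge0).
\end{equation}
For non-integer $q$ we always set $m=\lfloor q\rfloor$ and $\varepsilon=(-1)^{m+1}$. By the reflection formula for the Gamma function,
\begin{equation}\label{mom}
\varepsilon c_k=\int_0^1r^k\,d\rho(r)\quad(k>q),\qquad
d\rho(r)=\frac{|\sin\pi q|}\pi\,\frac{(1-r)^{2q}}{r^{q+1}}\,dr.
\end{equation}

\begin{lemma}\label{coef}
Let $q>1$ be non-integer. Then $|c_k|$ decreases for $k\ge0$, and

{\rm(1)} $k^{2q+1}|c_k|$ decreases for $k>q$;

{\rm(2)} $|c_j|+2\sum_{k>j}|c_k|=j|c_j|/q$ for $j>q$;

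{\rm(3)} $|c_{j-1}|-|c_{j+1}|\le\frac83(2q+1)|c_j|/j$ for $j\ge2q+2$;

{\rm(4)} $|c_{m+1}|\le\dfrac{|c_m|}{2m+2}$ and $|c_{m+2}|\le\dfrac{|c_m|}{4(2m+1)(2m+2)}$;

{\rm(5)} $\sum_{1\le k\le m}|c_k|^{-1}\le\frac32|c_m|^{-1}$.
\end{lemma}

\begin{proof}
Everything follows from the recursion in \eqref{ck}. With $x=1/(2k+1)$ and $y=2q+1$, assertion (1) reads $\frac{1-xy}{1+xy}\le(\frac{1-x}{1+x})^y$, which holds by the convexity of $\operatorname{artanh}$ on $[0,1)$. To get (2), we sum the identities $2q|c_k|=(k+q)|c_k|-(k+1+q)|c_{k+1}|$. The left-hand side of (3) equals $2j(2q+1)|c_j|/(j^2-(q+1)^2)$. In (4) we use that $(q-m)(m+1-q)\le1/4$. Finally, for $m\ge2$ we have $|c_m/c_{m-1}|\le2/(2m+1)$ and $|c_{m-1}/c_{m-2}|\le3/(2m)$, so that
$$
\sum_{1\le k\le m}\Bigl|\frac{c_m}{c_k}\Bigr|\le1+\frac2{2m+1}+\frac{3(m-2)}{m(2m+1)}\le\frac32.\qedhere
$$
\end{proof}

\begin{lemma}\label{dec}
Let $1<q<N-1$ be non-integer. Then $u^q=H-wQ$, where $H$ and $Q$ satisfy the conditions of Lemma~\ref{minor},
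$$
h_0=\max_{\mathbb T}u^q*\sigma_N,\qquad\text{and}\qquad\lambda_n>0,\quad m+2\le n\le N.
$$
If $m\ge2$, then
\begin{equation}\label{est}
\kappa:=\max_{\mathbb T}Q\le1.04\,N|c_N|/q,\qquad|h_k-c_k|\le4.16\,|c_N|.
\end{equation}
If, in addition, $N\ge2m+4$, then $N\lambda_N\le2.8\,(2q+1)|c_N|$.
\end{lemma}

\begin{proof}
Put $Q=\int Q_r\,d\rho(r)$ and $H=u^q+wQ$. We have $0<Q_r\le Q_r(0)$, and $\int Q_r(0)\,d\rho(r)<\infty$ because $1<q<N$. So $Q$ is continuous and $\kappa=Q(0)$. By \eqref{Pr} and \eqref{mom}, for $k\ge m+1$ the number $\varepsilon h_k$ is the $\rho$-integral of the $k$-th coefficient of $H_r$. Hence, $H$ has degree less than $N$. Since $N-1\ge m+1$, relations \eqref{Pr} and \eqref{conv} give $uQ<\lambda_N$ and $\lambda_n>0$ for $n\ge m+2$.

The function
$$
u^q*\sigma_N(\theta)=c_0+\varepsilon\int\bigl(P_{r^N}(N\theta)-1\bigr)\,d\rho(r)
$$
is maximal at the $N$ zeros of $w$. Its value there is the mean of $u^q$, or equivalently of $H$, over these zeros. This mean is $h_0$.

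Let $m\ge2$. If $\varepsilon=-1$, then $r^N(1-\varepsilon r^N)^{-2}\le r^N$. If $\varepsilon=1$, then $r^N(1-\varepsilon r^N)^{-2}=\sum_{n\ge1}nr^{nN}$ and $q>3$. Let $\sum'$ denote the term $n=1$ in the first case and the sum over $n\ge1$ in the second. By Lemma~\ref{coef}\,(1),
$$
{\sum}'n^2|c_{nN}|\le\zeta(5)|c_N|\le1.04\,|c_N|.
$$
Using \eqref{mom}, Lemma~\ref{coef}\,(2), and the bound $0\le w\le4$, we obtain
\begin{gather*}
\kappa\le\frac Nq{\sum}'n^2|c_{nN}|,\qquad|h_k-c_k|\le4{\sum}'n|c_{nN}|,\\
\lambda_N\le{\sum}'n\bigl(|c_{nN-1}|-|c_{nN+1}|\bigr).
\end{gather*}
It remains to apply Lemma~\ref{coef}\,(3) to the last sum.
\end{proof}

The last lemma is a test for a configuration to be equispaced.

\begin{lemma}\label{newton}
Let $\sigma$ consist of masses $1/N$ at $z_1,\dots,z_N\in\mathbb T$, let $(\gamma_k)$ be either of the sequences $(a_k)$, $(\beta_k)$, and let
$$
\delta=\min\bigl(1,\sqrt{2-2|a_N|}\,\bigr),\qquad
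\Theta=N\sum_{1\le k\le N/2}\frac{|\gamma_k|}k.
$$
If $\Theta\le0.4\,\delta$, then the points $z_j$ are equispaced.
\end{lemma}

\begin{proof}
Let $S(z)=\prod_j(1-\bar z_jz)=\sum_ke_kz^k$. Then $e_0=1$, $|e_k|=|e_{N-k}|$, and
$$
zS'=-NaS=-B\cdot(NS-zS').
$$
For either choice of $(\gamma_k)$ this gives $k|e_k|\le N\sum_{1\le j\le k}|\gamma_j||e_{k-j}|$. By induction, the numbers $|e_k|$, $k\le N/2$, do not exceed the corresponding Taylor coefficients of $\exp\bigl(N\sum_{j\le N/2}|\gamma_j|z^j/j\bigr)$. Thus,
$$
E:=\sum_{0<k<N}|e_k|\le2(e^\Theta-1)\le2(e^{0.4}-1)\delta\le0.99\,\delta.
$$
On the other hand, $|1+e_Nz_j^N|\le E$ for every $j$. Averaging the squares, we get $2-2|a_N|\le E^2$, so that $\delta\le E$. Hence, $E=0$ and $S(z)=1+e_Nz^N$.
\end{proof}

\section{Proofs of Theorems~\ref{poisson}, \ref{counter}, and Corollary~\ref{mix}}\label{S4}

\begin{proof}[Proof of Theorem~\ref{poisson}]
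Take $\varepsilon=-1$. By \eqref{Pr}, Lemma~\ref{minor} applies to $K=-P_r$, $H=-H_r$, and $Q=Q_r$. Here $h_0=-(1-r^N)/(1+r^N)$. All $\lambda_n$ are positive by \eqref{conv}, and all $D_n$ are non-negative by \eqref{D}. Finally, $P_r*\sigma_N(\theta)=P_{r^N}(N\theta)$ attains its minimum $-h_0$ at $\theta=\pi/N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mix}]
The minimum point $\pi/N$ of $P_r*\sigma_N$ does not depend on $r$. Hence,
$$
\min_{\mathbb T}\varphi*\sigma\le\langle\varphi;\sigma,\sigma^\sharp\rangle
\le\int\bigl(P_r*\sigma_N(\pi/N)-1\bigr)\,d\rho(r)=\min_{\mathbb T}\varphi*\sigma_N.
$$
The second inequality is strict unless $\sigma$ is a rotation of $\sigma_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $h=2\pi/N<\pi/2$. For small $\eta,\eta'>0$ put
$$
x_1=-x_N=\tfrac h2-\eta,\qquad
x_j=\pi+(1-\eta')\bigl((j-\tfrac12)h-\pi\bigr),\quad1<j<N.
$$
This configuration is symmetric, and $S=\sum_je^{ix_j}$ is positive if $\eta'$ is small compared with $\eta$. All its gaps, except for $\pm(x_1,x_2)$, are shorter than $h$. Take $d<h/2$ close to $h/2$, and let $Z$ be the compact set of points at arc distance at least $d$ from all $x_j$. Then $Z$ lies in a small neighborhood of $\{h,-h\}$, and we may assume that $\cos\theta>0$ on $Z$.

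Set $G_t(\theta)=\sum_je^{-tu(\theta-x_j)}$. Let $G_t^*$ be the value of the same sum for equispaced points at the midpoint of a gap. Then
$$
G_t(\theta)-G_t^*=2tS\cos\theta+O(t^2),\qquad t\to0.
$$
Fix $\alpha,c>0$ such that $G_\alpha\ge G_\alpha^*+c$ on $Z$. Put $y=Ne^{-Au(h/2)}\ge G_A^*$ and $b=2y/c$. For equispaced points, the minimum of the potential is at most $y+bG_\alpha^*$. On $Z$ we have $G_A+bG_\alpha\ge2y+bG_\alpha^*$. Outside $Z$, for large $A$,
$$
G_A+bG_\alpha\ge e^{-Au(d)}>y(1+2G_\alpha^*/c)=y+bG_\alpha^*.\qedhere
$$
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{S5}

Let $q=p/2$ and $K=u^q$, and let $\sigma$ consist of masses $1/N$ at the points $z_j=e^{ix_j}$. If $q\le N-1$ is an integer, then $K*\sigma_N\equiv c_0$, and $c_0$ is the mean value of $K*\sigma$. This gives the inequality. Equality means that $K*\sigma$ is constant, that is, $a_1=\dots=a_q=0$.

For all other $q$ we assume that
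\begin{equation}\label{hyp}
\max_{\mathbb T}K*\sigma\le\max_{\mathbb T}K*\sigma_N,
\end{equation}
and we have to show that the points are equispaced.

\medskip
(A) Let $0<q<1$. By \eqref{mom}, $K=c_0-\int(P_r-1)\,d\rho(r)$, and we apply Corollary~\ref{mix}.

\medskip
(B) Let $q>N-1$. Here we follow the method of \cite{CK}. We have $K(\theta+\pi)=f(\cos\theta)$, where $f(t)=(2+2t)^q$ has positive derivatives of orders $1,\dots,N$ on $(-1,1]$.

First, $N\cdot K*\sigma_N(\theta+\pi)$ is the sum of the values of $f$ at the roots of the equation $T_N(t)=v$, where $T_N$ is the Chebyshev polynomial and $v=\cos N\theta$. For $|v|<1$, the derivative of this sum in $v$ is $\sum f'(t)/T_N'(t)$. This is a positive multiple of a divided difference of $f'$ of order $N-1$, and so it is positive. Hence, $K*\sigma_N$ is maximal at $\pi$.

Let $t_1\le\dots\le t_{N-1}$ be the numbers $\cos(2\pi j/N)$, $0<j<N$. Let $L$ be the Hermite interpolation polynomial of $f$, of degree $N-2$, at these nodes. Since $\prod_j(\cos\theta-t_j)=2^{1-N}\Phi_N(\theta)$, the remainder formula gives $f\ge L$ on $[-1,1]$, with equality only at the nodes.

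By Newton's formula, $L(\cos\theta)$ is a combination, with non-negative coefficients, of the products $\prod_{j\le l}(2\cos\theta-2t_j)$. With $z=e^{i\theta}$, such a product is $z^{-l}$ times a product of two polynomials of the form
$$
\prod_{0\le j<n}\bigl(z+e^{\pi i(2j-n+1)/N}\bigr)
=\sum_{0\le k\le n}z^k\prod_{1\le j\le k}\frac{\sin(\pi(n-j+1)/N)}{\sin(\pi j/N)},\qquad n<N.
$$
(Its zeros form two symmetric strings of consecutive $N$-th roots of unity centered at $-1$, and the identity is the Gauss binomial formula.) Thus, $L(\cos\theta)$ has non-negative Fourier coefficients. If $L_0$ is its mean value, then
$$
\sum_{j,k}f(\cos(x_j-x_k))\ge N\bigl(f(1)-L(1)\bigr)+N^2L_0.
$$
Equality holds for equispaced points. It holds only for them, because it forces every $\cos(x_j-x_k)$, $j\ne k$, to be a node. The left-hand side is $N\sum_jK*\sigma(x_j+\pi)$, and so \eqref{hyp} implies equality.

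\medskip
In the remaining cases $1<q<N-1$ is non-integer. We use the notation of Lemma~\ref{dec}, in which \eqref{hyp} reads $K*\sigma\le h_0$.

\medskip
(C) Let $1<q<2$. Then $N\ge3$, $\varepsilon=1$, $c_1<0$, and $c_k>0$ for $k\ge2$. By \eqref{ck} and Lemma~\ref{coef}\,(2),
$$
\sum_{|k|\ge2}c_k=\frac{q-1}q|c_1|,\qquad\sum_{k\ge4}c_k=\frac{3-q}{2q}c_3\le c_3.
$$
The Fourier coefficients of the non-negative function $h_0-K*\sigma$ are bounded by its mean value. Hence, for $k\ge1$,
$$
|c_ka_k|\le2\sum_{n\ge1}c_{nN}\le2c_3+\frac23\sum_{j\ge4}c_j\le\frac83c_3.
$$
This gives $|a_2|\le\frac23(2-q)$ and $|a_1|\le\frac29(2-q)(q-1)\le\frac1{18}$. By Gershgorin's theorem, the least eigenvalue $\Lambda$ of the matrix $(a_{j-k})_{|j|,|k|\le1}$ satisfies
$$
\Lambda\ge\tfrac5{18},\qquad\Lambda\ge1-\tfrac89(2-q)>q-1.
$$

Therefore, there is a unique trigonometric polynomial $g$ of degree at most one such that the measure $\xi=g\sigma$ has Fourier coefficients $\hat\xi(0)=0$ and $\hat\xi(\pm1)=a_{\pm1}$. It is real, and
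$$
|g|\le\frac{\sqrt6\,|a_1|}\Lambda\le\frac{\sqrt6}5<\frac12,\qquad
|\hat\xi(k)|^2\le\int g^2\,d\sigma\le\frac{2|a_1|^2}\Lambda.
$$
It follows that
$$
\langle K;\xi,\xi\rangle=\sum_kc_k|\hat\xi(k)|^2\le-2|c_1||a_1|^2\Bigl(1-\frac{q-1}{q\Lambda}\Bigr),
$$
which is negative unless $a_1=0$.

The measure $\tau=\sigma-\xi$ belongs to $\mathcal M_N$. Its first moment vanishes, so $D_2=0$ for $\tau$. Since $\lambda_n>0$ for $n\ge3$, Lemma~\ref{minor} gives $\langle K;\tau,\tau\rangle\ge h_0$. Also, $\sigma-2\xi$ is a probability measure, whence
$$
h_0\ge\langle K;\sigma,\sigma-2\xi\rangle=\langle K;\tau,\tau\rangle-\langle K;\xi,\xi\rangle.
$$
Thus $a_1=0$, $\tau=\sigma$, and we have equality in Lemma~\ref{minor}. So the points are equispaced.

\medskip
(D) Let $m\ge2$ and $N\ge m+2$. We will verify the condition of Lemma~\ref{newton}. Let us first show that
\begin{equation}\label{small}
|h_ka_k|\le2\kappa\delta,\qquad0<k<N.
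\end{equation}
Since $H-\kappa w\le K$, the trigonometric polynomial
$$
h_0-(H-\kappa w)*\sigma=2\kappa-2\varepsilon\kappa\re(a_Ne^{iN\theta})-\sum_{0<|k|<N}h_ka_ke^{ik\theta}
$$
is non-negative. By the Fej\'er--Riesz theorem, it equals $2\kappa\bigl|\sum_{0\le j\le N}d_je^{ij\theta}\bigr|^2$, where $\sum_j|d_j|^2=1$ and $2|d_0d_N|=|a_N|$. Then $v=\sum_{0<j<N}|d_j|^2\le1-|a_N|$, and
$$
\frac{|h_ka_k|}{2\kappa}\le|d_kd_0|+\sum_{1\le j\le N-k}|d_{j+k}d_j|
\le\sqrt v\,\Bigl(|d_0|+\sqrt{1-|d_0|^2}\Bigr)\le\sqrt{2v}.
$$
The left-hand side is also at most $1$, and \eqref{small} follows.

By Lemma~\ref{coef}\,(4), $|c_N|\le|c_m|/120$. So \eqref{est} gives $|h_k|\ge0.965\,|c_k|$ for $k\le m$. By \eqref{small} and Lemma~\ref{coef}\,(5),
\begin{equation}\label{low}
\sum_{1\le k\le m}|a_k|\le\eta\delta,\qquad\eta:=\frac{3.2\,\kappa}{|c_m|}.
\end{equation}
Furthermore, by \eqref{est} and Lemma~\ref{coef}\,(1),\,(4),
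\begin{equation}\label{eta}
N\eta\le\frac{3.33\,(m+2)^2}{4m(2m+1)(2m+2)}\Bigl(\frac{m+2}N\Bigr)^3\le0.23\Bigl(\frac{m+2}N\Bigr)^3.
\end{equation}
We consider three ranges of $N$.

\smallskip
(D1) If $N\le2m+1$, then $N\sum_{k\le N/2}|a_k|/k\le0.23\,\delta$, and Lemma~\ref{newton} applies to the sequence $(a_k)$.

\smallskip
(D2) Let $N=2m+2$ or $N=2m+3$. Then $N\eta\le0.07$, and there is one more term to estimate. We have $|c_{2m+2}|\le|c_{m+1}|/56$. For $m=2$ this follows from \eqref{ck}, since $\frac16\cdot\frac27\cdot\frac38=\frac1{56}$, and for $m\ge3$ it follows from Lemma~\ref{coef}\,(1). Hence,
$$
|h_{m+1}|\ge0.92\,|c_{m+1}|,\qquad N^2|c_N|\le4(m+1)^2|c_{m+1}|/56.
$$
By \eqref{small} and \eqref{est},
$$
\frac{N|a_{m+1}|}{m+1}\le\frac{2.08\cdot4(m+1)}{56\cdot0.92\,m}\,\delta\le0.25\,\delta.
$$
Again, Lemma~\ref{newton} applies to the sequence $(a_k)$.

\smallskip
(D3) Let $N\ge2m+4$, and let $\nu$, $b_k$, $\gamma_k$ correspond to $\vareps=(-1)^{m+1}$. The generating functions of $(b_k)_{k\ge1}$ and $(\gamma_k)_{k\ge1}$ are among $a$, $-a/(1+2a)$, and $a/(1+a)$. By \eqref{eta}, $N\eta\le0.029$ and $\eta\le0.004$. So \eqref{low} gives
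\begin{equation}\label{low2}
\max\Bigl(\sum_{1\le k\le m}|b_k|,\sum_{1\le k\le m}|\gamma_k|\Bigr)
\le\frac{\eta\delta}{1-2\eta}\le1.01\,\eta\delta\le\frac{0.03\,\delta}N.
\end{equation}

Since $\langle K;\sigma,\nu\rangle\le h_0$, Lemma~\ref{minor} yields
$$
\sum_{m+2\le n<N}\lambda_nD_n\le-\sum_{2\le n\le m+1}\lambda_nD_n.
$$
On the left we have $\lambda_n>0$. By \eqref{D} and \eqref{exp},
\begin{equation}\label{slack}
\sum_{m<k\le N/2}t_k|\gamma_k|^2\le5\sum_{1\le k\le m}|\ell_ka_kb_k|,
\end{equation}
where
$$
t_k=\varepsilon h_k-(N-k)\lambda_N,\qquad
\ell_k=\varepsilon h_k-\sum_{m+2\le n\le N}(n-k)\lambda_n.
$$

Let $m<k\le N/2$ and $x=k/N$. Then $|c_N|\le x^{2q+1}|c_k|\le|c_k|/32$ and $(2q+1)(1-x)x^{2q+1}\le5/64$. By Lemma~\ref{dec},
$$
|h_k-c_k|\le0.13\,|c_k|,\qquad
t_k\ge\bigl(1-0.13-2.8\cdot\tfrac5{64}\bigr)|c_k|\ge0.65\,|c_k|.
$$
Now let $1\le k\le m$. For $n\ge m+2$ we have $n-k\le(m+1)(n-m-1)$. Using \eqref{exp} and Lemma~\ref{coef}\,(4), we get
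$$
|\ell_k|\le|h_k|+(m+1)|h_{m+1}|\le|h_k|+\tfrac{1.13}2|c_m|\le1.6\,|h_k|.
$$
We substitute these bounds, together with \eqref{small} and \eqref{low2}, into \eqref{slack}:
$$
\sum_{m<k\le N/2}|c_k||\gamma_k|^2\le\frac{5\cdot1.6\cdot2\cdot1.01\cdot3.2}{0.65}\cdot\frac{\kappa^2\delta^2}{|c_m|}\le\frac{80\,\kappa^2\delta^2}{|c_m|}.
$$

Put $n=\lfloor N/2\rfloor\ge m+2$. By Lemma~\ref{coef}\,(1) and \eqref{est},
$$
\sum_{m<k\le n}\frac1{k^2|c_k|}\le\sum_{1\le k\le n}\frac{k^3}{n^5|c_n|}=\frac{(n+1)^2}{4n^3|c_n|},\qquad
N\kappa\le\frac{2.08\,n^2|c_n|}{m4^m}.
$$
The sequence $n(n+1)^2|c_n|$ decreases for $n>q$. Hence, by the Cauchy--Schwarz inequality and Lemma~\ref{coef}\,(4),
\begin{align*}
\Bigl(N\sum_{m<k\le n}\frac{|\gamma_k|}k\Bigr)^2
&\le\frac{87\,n(n+1)^2|c_n|}{m^216^m|c_m|}\,\delta^2\\
&\le\frac{87\,(m+2)(m+3)^2}{4m^216^m(2m+1)(2m+2)}\,\delta^2\le0.071\,\delta^2,
\end{align*}
the last fraction being largest at $m=2$. Together with \eqref{low2}, this gives $\Theta\le(0.03+0.27)\delta$. By Lemma~\ref{newton}, the points are equispaced. \qed

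\end{document}
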